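\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}\def\cK{\mathcal{K}}\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cZ{\mathcal{Z}}
\def\dd{\mathrm{d}}\def\eps{\varepsilon}\def\1{\mathbf{1}}

\title{\textbf{A Dichotomy for Principal-Agent Problems\\ in Degenerate Systems}}
\author{Claude}
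\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the incentive constraint of a continuous-time Principal-Agent problem in a linear degenerate system has a finite-dimensional recursive description. The answer is a sharp threshold for the Agent's constant absolute risk aversion: the squared $L^2$ gain from effort to output, divided by the curvature of the cost. At or above the threshold, the Agent's first order condition is sufficient for every contract. The Principal then faces a finite-dimensional control problem, whatever her objective. Below the threshold, and so always for a risk-neutral Agent, the first order condition is not sufficient, and adding state variables does not help: no finite family of continuous statistics of the continuation contract determines incentive compatibility. The sufficiency result extends to arbitrary hidden signals and to decreasing absolute risk aversion. In the Kalman--Bucy learning model, the threshold is reached when the product of risk aversion, cost curvature and noise variance equals one, for every horizon and every positive prior variance.
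\end{abstract}

\paragraph*{Keywords:} Principal-Agent Problem, First Order Approach, Partial Observation, Recursive Contracts, Borsuk--Ulam Theorem

\paragraph*{MSC:} 91B43, 93E20, 60H30

\section{Introduction}

Hidden effort often has lasting consequences. A manager who shirks today damages the future productivity of the firm, or makes its owners more pessimistic than he is himself. In both cases a deviation leaves the Agent with private information, which he can exploit by deviating again. This paper asks how much the Principal has to keep track of in order to deter all such strategies.

When effort has no lasting effect, one number is enough. This was observed in discrete time by Spear and Srivastava \cite{SS87}. In the continuous-time model of Holmstr\"om and Milgrom \cite{HM87}, the idea was developed by Sch\"attler and Sung \cite{SS93} and by Sannikov \cite{San08}, and was given its general form by Cvitani\'c, Possama\"i and Touzi \cite{CPT18}. Suppose for instance that $\dd B_t=\alpha_t\dd t+\dd W^\alpha_t$, and that the Agent has cost $c$ and constant absolute risk aversion $\gamma$. Contracts and best responses are then parametrized together by
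\[
\xi=Y_T,\qquad \dd Y_t=\Big(c(\alpha_t)+\frac\gamma2Z_t^2\Big)\dd t+Z_t\dd W^\alpha_t,\qquad \alpha_t\in\arg\max_a\{aZ_t-c(a)\},
\]
and the promised value $Y$ is the only state variable that incentives require.

Now add an unknown Gaussian productivity to the drift of $B$. After filtering, the system contains the Agent's posterior mean. This state has no noise of its own, it depends on past effort, and it cannot be written into the contract. Systems of this kind are called degenerate by Hu, Ren and Touzi \cite{HRT19}. In principle one can follow Fernandes and Phelan \cite{FP00} and record the Agent's continuation value at every possible hidden state, but the state variable is then a function. The usual alternative is the first order approach, which keeps only $Y$ and its derivative $P$ with respect to the hidden state. It is used by Williams \cite{Wil11}, Prat and Jovanovic \cite{PJ14}, Sannikov \cite{San12}, DeMarzo and Sannikov \cite{DS17}, and He, Wei, Yu and Gao \cite{HWYG17}, and it is set up for general degenerate systems in \cite{HRT19}. These works solve a relaxed problem and check global optimality for the Agent afterwards, typically through a bound on the volatility of $P$, which is itself chosen by the Principal. This leaves two questions. For which \emph{primitives} is the first order condition sufficient? And when it is not, can the method be repaired with finitely many further state variables?

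We answer both questions for linear systems of any dimension. Let $\cT$ be the operator which sends a change of effort to the resulting change in the drift of output, and let $\kappa=\min c''$. For scalar effort, put $\gamma^*=\|\cT\|^2/\kappa$. Theorem \ref{thm:main} states the following.
\begin{itemize}
\item If $\gamma\ge\gamma^*$, the first order condition is sufficient for every contract, and $(Y,P)$ is all that the Principal needs.
\item If $\gamma<\gamma^*$, it is not sufficient, and no finite number of continuous state variables describes the incentive constraint.
\end{itemize}
Thus a finite-dimensional analogue of the representation in \cite{CPT18} exists exactly when the first order approach already provides one. In the learning model with noise variance $\varsigma^2$ the condition is $\gamma\kappa\varsigma^2\ge1$. It remains sufficient for every law of the hidden signal, even though the filter is then infinite-dimensional, a case left aside in \cite{HRT19}.

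In static models, the validity of the first order approach has been studied since Mirrlees \cite{Mir99}, Rogerson \cite{Rog85} and Jewitt \cite{Jew88}; see Azevedo and Wolff \cite{AW25} for recent progress. Our proof of sufficiency is short. Its idea, to combine log-convexity with non-increasing absolute risk aversion, was used by \'Abrah\'am, Koehne and Pavoni \cite{AKP11} and by Fagart and Fluet \cite{FF13} in two-period and static models. They apply it to the distribution function of output, and we apply it to the Girsanov density weighted by the cost. In continuous time, Sung, Zhang and Zhu \cite{SZZ26} prove concavity of a hidden savings problem under a smallness condition involving the horizon. Failures of the first order approach under persistence were found in other models by Kocherlakota \cite{Koc04} and by Battaglini and Lamba \cite{BL19}. We know of no earlier necessary and sufficient condition for degenerate systems, and of no earlier result excluding all finite-dimensional states. The latter takes up most of the paper. We construct contracts with arbitrarily many independent global incentive constraints, and then apply the Borsuk--Ulam theorem, as is done for nonlinear widths in approximation theory \cite{DHM89}.

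Section 2 describes the model and states the results, which are proved in Section 3. Section 4 computes the threshold for learning and for delayed effects of effort. A technical lemma is proved in the Appendix.

\section{Incentive Compatibility in Degenerate Systems}

\subsection{Preliminaries}

Let $B$ be the canonical process on $\Omega=C([0,T],\R^d)$. The Agent's effort $\alpha$ takes values in a compact convex set $A\subset\R^m$. The hidden state $X\in\R^n$ and the output $B$ satisfy
\begin{equation}\label{eq:system}
\dd X_t=(F_tX_t+G_t\alpha_t)\dd t+\Sigma_t\dd B_t,\qquad
\dd B_t=(H_tX_t+D_t\alpha_t)\dd t+\dd W^\alpha_t,
\end{equation}
where $X_0$ is given, $B_0=0$, and $F,G,\Sigma,H,D$ are continuous deterministic matrices. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,T])$, and $\Lambda(t,s)$ for the resolvent of $\dot x=Fx$. For $u\in L^2([0,T],\R^m)$, set
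\[
x^u_t:=\int_0^t\Lambda(t,s)G_su_s\dd s,\qquad (\cT u)_t:=D_tu_t+H_tx^u_t .
\]

We use the weak formulation. Let $\P$ be the law of $B$ for $\alpha=0$, and let $X^0$ and $W$ be the corresponding state and Brownian motion. The processes $B$ and $W$ generate the same augmented filtration $\F=(\cF_t)$. For bounded progressive $\alpha$, define
\begin{equation}\label{eq:girsanov}
\dd\P^\alpha:=\cE\Big(\int_0^\cdot\cT\alpha\cdot\dd W\Big)_T\dd\P,\qquad W^\alpha:=W-\int_0^\cdot\cT\alpha\,\dd t,
\end{equation}
where $\cE$ is the stochastic exponential. Then $W^\alpha$ is a $\P^\alpha$-Brownian motion, and \eqref{eq:system} holds with $X=X^0+x^\alpha$. The densities in \eqref{eq:girsanov} and their inverses have moments of all orders. The set of $A$-valued progressive processes is denoted by $\cU$.

\subsection{Problem Formulation}

The Agent has risk aversion $\gamma\ge0$ and utility $U(y)=(1-e^{-\gamma y})/\gamma$, with $U(y)=y$ if $\gamma=0$. A \emph{contract} is an $\cF_T$-measurable $\xi$ such that $U(\xi)\in L^p(\P)$ for some $p>1$. The set of contracts is $\Xi$. The Agent maximizes over $\alpha\in\cU$
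\begin{equation}\label{eq:agent}
J_A(\xi,\alpha):=\E^\alpha\big[U(\xi-\cC_T(\alpha))\big],\qquad \cC_t(\alpha):=\int_0^tc(\alpha_s)\dd s .
\end{equation}
A \emph{plan} is a pair $\pi=(\xi,\alpha)\in\Xi\times\cU$, and a \emph{deviation} is a process $u$ with $\alpha+u\in\cU$. The plan is \emph{incentive compatible} if $\alpha$ maximizes $J_A(\xi,\cdot)$. It is \emph{stationary} if it satisfies the first order condition
\[
\limsup_{s\downarrow0}\frac{J_A(\xi,\alpha+su)-J_A(\xi,\alpha)}s\le0\quad\text{for every deviation }u .
\]
For $y\in\R$ we write $y+\pi:=(y+\xi,\alpha)$. This operation preserves both properties.

The Principal has an arbitrary criterion $J_P(\xi,\alpha)$, for example $\E^\alpha[U_P(B_T-\xi)]$. She may be restricted to a subset $\Xi_0\subset\Xi$, for example by limited liability. Given a reservation wage $R$, her value is
\[
V_P:=\sup\big\{J_P(\xi,\alpha):\ (\xi,\alpha)\text{ incentive compatible},\ \xi\in\Xi_0,\ J_A(\xi,\alpha)\ge U(R)\big\}.
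\]

We next say what a state variable is. Fix $\tau\in(0,T)$ and a plan $\pi=(\xi,\alpha)$. The output after $\tau$, net of the effect of earlier effort, is
\[
W^{(\tau)}_t:=W_t-W_\tau-\int_\tau^t\cT(\alpha\1_{[0,\tau]})_s\dd s,\qquad t\ge\tau .
\]
Under $\P^{\alpha\1_{[0,\tau]}}$ it is a Brownian motion independent of $\cF_\tau$. Moreover $\dd W^{(\tau)}=\cT(\alpha\1_{(\tau,T]})\dd t+\dd W^\alpha$, so it plays the role of $W$ for the same model posed on $[\tau,T]$. Write $\xi$ and $\alpha|_{(\tau,T]}$ as functionals of the history $\omega$ up to $\tau$ and of $W^{(\tau)}$. For almost every $\omega$ this gives a plan $\pi^\omega$ for the model on $[\tau,T]$, the \emph{continuation} of $\pi$.

Let $\cI_\tau$ be the set of incentive compatible plans of the model on $[\tau,T]$. Continuity on $\cI_\tau$ means sequential continuity for the following convergence: $\xi_k\to\xi$ in probability, $\alpha_k\to\alpha$ in measure, and $U(\xi_k)$ is bounded in $L^p$ for some $p>1$.

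\begin{defn}\label{def:state}
The problem has a \emph{recursive state of dimension $N$ at date $\tau$} if, for every effort process on $[0,\tau]$, there is a map $S:\Omega\times\cI_\tau\to\R^N$, $\cF_\tau$-measurable in its first variable and continuous in its second, with the following property. Suppose that two plans $\pi,\tilde\pi$ prescribe this effort on $[0,\tau]$, and that
\[
\pi^\omega,\tilde\pi^\omega\in\cI_\tau\quad\text{and}\quad S(\omega,\pi^\omega)=S(\omega,\tilde\pi^\omega)\quad\text{for a.e. }\omega .
\]
Then $\pi$ is incentive compatible if and only if $\tilde\pi$ is.
\end{defn}

This is the property on which dynamic programming rests: the Principal may re-optimize after $\tau$ without disturbing earlier incentives, provided she keeps the promises recorded in $S$. The definition is deliberately permissive, since $S$ may depend on the whole history of output and of recommended effort. Some continuity has to be required, since a single measurable real statistic can encode an entire function.

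\subsection{Motivation}\label{sec:motivation}

The main example is the learning model of \cite{PJ14,HWYG17,HRT19}. Neither party observes the signal $\hat X$ in
\begin{equation}\label{eq:kalman}
\dd\hat X_t=\eta_t\hat X_t\dd t+\sigma_t\dd\tilde W_t,\qquad \dd B_t=(h_t\hat X_t+\alpha_t)\dd t+\dd\hat W_t .
\end{equation}
Here $\eta,\sigma,h$ are continuous, and $\hat X_0$ is Gaussian with variance $V_0$. The variable $\hat X_0$ and the Brownian motions $\tilde W,\hat W$ are independent. By the Kalman--Bucy filter, the Agent's posterior mean satisfies \eqref{eq:system}, with the innovation process as $W^\alpha$ and
\begin{equation}\label{eq:kalmancoef}
F=\eta-h^2V,\quad G=-hV,\quad\Sigma=hV,\quad H=h,\quad D=1,\qquad\dot V=2\eta V-h^2V^2+\sigma^2 .
\end{equation}

For other signals there is in general no finite-dimensional filter. We cover them by the following \emph{general partially observed model}. A filtered probability space $(\hat\Omega,\hat\F,\P)$ carries a Brownian motion $W$, a progressive process $\hat X$ with integrable paths, and bounded measurable random matrices $D_t$, $\Gamma_{t,s}$ which are progressive in $t$. Set
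\[
B:=\int_0^\cdot\hat X_t\dd t+W,\qquad(\cT u)_t:=D_tu_t+\int_0^t\Gamma_{t,s}u_s\dd s .
\]
Efforts and contracts are adapted to the filtration of $B$ alone, and $\P^\alpha$ and $J_A$ are defined by \eqref{eq:girsanov} and \eqref{eq:agent}. Then $\dd B=(\hat X+\cT\alpha)\dd t+\dd W^\alpha$. Any $\hat\cF_0$-measurable variable has the same law under every $\P^\alpha$ and is independent of $W^\alpha$. Hence the signal may have any law, and the productivity of effort may be unknown as well. The system \eqref{eq:system} is the special case $\hat\F=\F$, $\hat X=HX^0$.

\subsection{Main Results}

Except in the general partially observed model, the next two assumptions are in force.

\begin{assum}\label{A1}
The set $A$ is a product of $m$ non-trivial compact intervals, and $c(a)=\sum_ic_i(a^i)$, where $c_i$ is of class $C^2$ and $\kappa_i:=\min c_i''>0$.
\end{assum}

\begin{assum}\label{A2}
\emph{(a)} $G_t\neq0$ for a.e.\ $t$. \emph{(b)} $\ker D_t\cap\ker G_t=\{0\}$ for all $t$. \emph{(c)} If $\dot x=Fx$ and $Hx=0$ on a non-trivial interval, then $x=0$.
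\end{assum}

In words, effort moves the hidden state, no combination of efforts is without effect, and the hidden state affects output. With constant coefficients, (c) can be arranged by discarding the unobservable part of $X$. Condition (a) then fails only when effort has no lasting effect. Define
\begin{equation}\label{eq:threshold}
\gamma^*:=\sup_{u\ne0}\frac{\|\cT u\|^2}{\sum_i\kappa_i\|u^i\|^2}.
\end{equation}
We have $\gamma^*>0$. Indeed, by (a) there is $u$ supported in $[0,T/2]$ with $x^u_{T/2}\neq0$, and then $\cT u\ne0$ by (c).

\begin{thm}[Dichotomy]\label{thm:main}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item[(i)] If $\gamma\ge\gamma^*$, every contract has a best response and every stationary plan is incentive compatible. There is a recursive state of dimension $n+1$ at every date.
\item[(ii)] If $0\le\gamma<\gamma^*$, some stationary plans are not incentive compatible. There is a non-empty open interval of dates at which no recursive state of any finite dimension exists. If $F,G,H,D$ are real analytic, this holds at every date in $(0,T)$.
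\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item A risk-neutral Agent, as in the main model of \cite{HRT19}, is always in case (ii). So is an Agent with separable criterion $\E^\alpha[U_A(\xi)-\cC_T(\alpha)]$, where $U_A$ is an increasing bijection onto $\R$: take $U_A(\xi)$ as the contract.
\item Part (ii) concerns the set of incentive compatible plans. For a particular Principal the relaxed optimum may still belong to this set, as it does in \cite[Section 4]{HRT19}.
\item The contracts built for (ii) have bounded sensitivity to output. Like linear contracts, they are unbounded and have Gaussian tails. We do not claim that the threshold stays sharp if payments are confined to a given bounded interval.
\end{enumerate}
\end{rem}

The sufficiency of the first order condition holds in much greater generality.

\begin{thm}[Sufficient Condition]\label{thm:suff}
Consider the general partially observed model, with $A$ compact and convex and $c$ continuous. Let $U\in C^2(\R)$ be any utility with $U'>0$, such that $-U''/U'$ is non-increasing and bounded below by $\gamma>0$. Assume that, almost surely,
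\begin{equation}\label{eq:convex}
a\longmapsto\gamma\,\cC_T(a)-\tfrac12\|\cT a\|^2\quad\text{is convex on }L^2([0,T],A).
\end{equation}
Let $\xi$ be such that $U(\xi+y)\in L^p(\P)$ for some $p>1$ and all $y\in\R$. Then $J_A(\xi,\cdot)$ is concave on $\cU$ and attains its maximum. In particular, stationary plans are incentive compatible.
\end{thm}

If payments lie in a compact interval, only the restriction of $U$ to a compact interval matters, and it can be extended with constant risk aversion on either side. In this way the theorem also covers power and logarithmic utilities.

We return to \eqref{eq:system} and turn to the Principal. Let $\hat a(\zeta)$ be the maximizer of $a\cdot\zeta-c(a)$ over $A$. It is a Lipschitz function of $\zeta$. Given $(Y_0,P_0)\in\R\times\R^n$ and progressive processes $Z\in\R^d$, $Q\in\R^{n\times d}$ with square integrable paths, consider the first order system of \cite{HRT19}, read forward in time:
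\begin{equation}\label{eq:forward}
\begin{aligned}
\dd Y_t&=\Big(c(\alpha_t)+\frac\gamma2|Z_t|^2\Big)\dd t+Z_t\cdot\dd W^\alpha_t,
&\quad\alpha_t&=\hat a(\zeta_t),\quad\zeta_t:=D_t^\top Z_t+G_t^\top P_t,\\
\dd P_t&=-(F_t^\top P_t+H_t^\top Z_t)\dd t+Q_t\dd\bar W_t,
&\quad\dd\bar W_t&:=\dd W^\alpha_t+\gamma Z_t\dd t .
\end{aligned}
\end{equation}
In terms of $W$, the pair $(x^\alpha,P)$ solves pathwise a differential equation with additive noise and integrable Lipschitz constant, so the solution exists and is unique.

Let $\cZ$ be the set of controls $(Y_0,P_0,Z,Q)$ for which $P_T=0$ and the following integrability conditions hold: $Y_T\in\Xi$, the process $U(Y-\cC(\alpha))$ is a $\P^\alpha$-martingale, and $\int_0^\cdot\Lambda(t,0)^\top Q_t\dd\bar W_t$ is a martingale under
\[
\dd\bar\P:=\cE\Big(-\gamma\int_0^\cdot Z\cdot\dd W^\alpha\Big)_T\dd\P^\alpha .
\]
The integrability conditions are automatic when $Z$ and $Q$ are bounded.

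\begin{thm}[Principal's Problem]\label{thm:principal}
If $\gamma\ge\gamma^*$, the incentive compatible plans are exactly the pairs $(Y_T,\alpha)$ generated by $\cZ$. Hence, for every $J_P$, $\Xi_0$ and $R$,
\[
V_P=\sup\big\{J_P(Y_T,\alpha):\ (Y_0,P_0,Z,Q)\in\cZ,\ Y_0\ge R,\ Y_T\in\Xi_0\big\},
\]
and the optimal plans are those generated by the optimal controls.
\end{thm}

\section{Proofs}

\subsection{Above the Threshold}

We start with a version of the necessary condition of \cite{HRT19} for our class of contracts. It holds for every $\gamma\ge0$.

\begin{lem}\label{lem:foc}
A plan is stationary if and only if it equals $(Y_T,\alpha)$ for a control in $\cZ$. In this case $J_A(Y_T,\alpha)=U(Y_0)$.
\end{lem}

\begin{proof}
Let $(\xi,\alpha)$ be a plan and write $\cC=\cC(\alpha)$. Since $U'=1-\gamma U$, H\"older's inequality allows us to differentiate under the expectation. The derivative of $J_A(\xi,\cdot)$ in the direction of a deviation $u$ is
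\begin{equation}\label{eq:derivative}
J'(u)=\E^\alpha\Big[U(\xi-\cC_T)\int_0^T\cT u\cdot\dd W^\alpha-U'(\xi-\cC_T)\int_0^T\nabla c(\alpha)\cdot u\,\dd t\Big].
\end{equation}
Define $Y$ by $U(Y_t-\cC_t)=\E^\alpha[U(\xi-\cC_T)|\cF_t]$. Martingale representation, which is preserved by equivalent changes of measure, gives $Z$ such that
\[
\dd U(Y-\cC)=U'(Y-\cC)Z\cdot\dd W^\alpha .
\]
By It\^o's formula, $Y$ satisfies its equation in \eqref{eq:forward}, and $U'(Y-\cC)/U'(Y_0)$ is the density process of $\bar\P$. The martingale $U(Y-\cC)$ is bounded in $L^p(\P^\alpha)$ for some $p>1$. The Burkholder--Davis--Gundy inequality therefore gives $\bar\E\int_0^T|Z|\dd t<\infty$ and
\[
J'(u)=U'(Y_0)\,\bar\E\int_0^T\big(Z\cdot\cT u-\nabla c(\alpha)\cdot u\big)\dd t .
\]
Put $P_t:=\bar\E[\int_t^T\Lambda(s,t)^\top H_s^\top Z_s\dd s\,|\,\cF_t]$. By martingale representation under $\bar\P$, the process $P$ solves its equation in \eqref{eq:forward} for some $Q$, with $P_T=0$ and the required martingale property. By Fubini's theorem,
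\[
J'(u)=U'(Y_0)\,\bar\E\int_0^T\big(\zeta-\nabla c(\alpha)\big)\cdot u\,\dd t .
\]
Since $c$ is convex, this is non-positive for all deviations if and only if $\alpha=\hat a(\zeta)$ almost everywhere.

Conversely, take a control in $\cZ$. The martingale conditions and $P_T=0$ say that its processes $Y,Z,P$ are the ones just associated with the plan $(Y_T,\alpha)$. This plan is therefore stationary.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:suff}}]
By assumption $U'$ is log-convex and $e^{\gamma y}U'(y)$ is non-increasing. Hence $U(\infty)$ is finite, and
\[
f(y):=\gamma y+\log\big(U(\infty)-U(y)\big)=\log\int_0^\infty e^{\gamma y}U'(y+s)\dd s
\]
is non-increasing and, by H\"older's inequality, convex. By \eqref{eq:girsanov}, we have $U(\infty)-J_A(\xi,\alpha)=\E[e^{\Upsilon(\alpha)}]$, where
\[
\Upsilon(\alpha)=\Big[\int_0^T\cT\alpha\cdot\dd W-\gamma\xi\Big]+\Big[\gamma\,\cC_T(\alpha)-\tfrac12\|\cT\alpha\|^2\Big]+f\big(\xi-\cC_T(\alpha)\big).
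\]
The first term is affine in $\alpha$, and the second is convex by \eqref{eq:convex}. Condition \eqref{eq:convex} also implies that $\cC_T$ is convex, so the third term is convex. Thus $J_A(\xi,\cdot)$ is concave.

If $\alpha_k\to\alpha$ in $L^2(\dd t\otimes\dd\P)$, then $\Upsilon(\alpha_k)\to\Upsilon(\alpha)$ in probability. By Fatou's lemma, $J_A(\xi,\cdot)$ is upper semicontinuous. Being concave, it is weakly upper semicontinuous, and it attains its maximum on the weakly compact set $\cU$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:principal}}]
If $\gamma\ge\gamma^*$, the function in \eqref{eq:convex} is the sum of the convex function $\gamma\,\cC_T(a)-\frac\gamma2\sum_i\kappa_i\|a^i\|^2$ and a non-negative quadratic form. So Theorem \ref{thm:suff} applies. Together with Lemma \ref{lem:foc}, it gives everything except the recursive state. For $\pi'=(\xi',\alpha')\in\cI_\tau$, set
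\[
S(\pi'):=\E^{\alpha'}\Big[U\Big(\xi'-\int_\tau^Tc(\alpha')\dd t\Big)\Big(1,\ \int_\tau^T\Lambda(t,\tau)^\top H_t^\top\dd W^{\alpha'}_t\Big)\Big]\in\R^{1+n}.
\]
This is $(U(Y_\tau),U'(Y_\tau)P_\tau)$, and it is continuous by uniform integrability.

Let $\pi$ be a plan whose continuations lie in $\cI_\tau$. Split a deviation as $u=u_1+u_2$, with $u_1=u\1_{[0,\tau]}$. Note that $U(y-\cC_\tau)$ is an increasing affine function of $U(y)$, with $\cF_\tau$-measurable coefficients. Conditioning on $\cF_\tau$ therefore gives $J'(u_2)\le0$. Hence $\pi$ is stationary if and only if $J'(u_1)\le0$ for all $u$.

For $t>\tau$ we have $(\cT u_1)_t=H_t\Lambda(t,\tau)x^{u_1}_\tau$. Condition on $\cF_\tau$ in \eqref{eq:derivative} and use $U'=1-\gamma U$. We see that $J'(u_1)$ depends on $\pi$ only through $\alpha|_{[0,\tau]}$ and $\omega\mapsto S(\pi^\omega)$. Since stationarity is equivalent to incentive compatibility, $S$ is a recursive state.
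\end{proof}

\subsection{Below the Threshold}

After rescaling the coordinates of effort, we may assume that $\kappa_i=1$ for all $i$. Then $\gamma^*=\|\cT\|^2$. Let $c^*(\zeta):=\max_{a\in A}\{a\cdot\zeta-c(a)\}$, so that $\nabla c^*=\hat a$. The $i$-th coordinate $\hat a_i$ is a function of $\zeta^i$ alone. Its derivative $g_i$ equals $1/c_i''(\hat a_i)$ on the range of $c_i'$ and vanishes elsewhere, so $0\le g_i\le1=\max g_i$. For $\hat a(\zeta)+u\in A$ and $y\in\R^m$, define
\[
\Theta(\zeta,u):=c(\hat a(\zeta)+u)-c(\hat a(\zeta))-\zeta\cdot u,\qquad
\Psi(\zeta,y):=c^*(\zeta+y)-c^*(\zeta)-\hat a(\zeta)\cdot y .
\]
Then $0\le\Psi(\zeta,y)\le|y|^2/2$, and Fenchel's inequality reads
\begin{equation}\label{eq:fenchel}
\Theta(\zeta,u)\ge y\cdot u-\Psi(\zeta,y),\quad\text{with equality if }u=\hat a(\zeta+y)-\hat a(\zeta).
\end{equation}
Taking $y=u$ gives $\Theta(\zeta,u)\ge|u|^2/2$.

The first lemma is an exact form of the computation behind the verification arguments of \cite{PJ14,HRT19}.

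\begin{lem}\label{lem:gain}
Take a control in $\cZ$ with $Z,Q$ bounded, and a deviation $u$. Define
\begin{gather*}
\cG(u):=\int_0^T\Big(\cT u\cdot Q^\top x^u-\frac\gamma2|Q^\top x^u|^2-\Theta(\zeta,u)\Big)\dd t,\\
\dd\bar\P^u:=\cE\Big(\int_0^\cdot(\cT u-\gamma Q^\top x^u)\cdot\dd\bar W\Big)_T\dd\bar\P .
\end{gather*}
Then $J_A(Y_T,\alpha+u)=\bar\E^u[U(Y_0+\cG(u))]$.
\end{lem}

\begin{proof}
The process $P\cdot x^u$ vanishes at $0$ and at $T$, and
\[
\dd(P\cdot x^u)=(G^\top P\cdot u-Z\cdot Hx^u)\dd t+Q^\top x^u\cdot\dd\bar W .
\]
Add this to the equation for $Y$, and use $\dd W^\alpha=\dd W^{\alpha+u}+\cT u\,\dd t$. With $\tilde Z:=Z+Q^\top x^u$, we get
\[
Y_T-\cC_T(\alpha+u)=Y_0+\cG(u)+\int_0^T\tilde Z\cdot\dd W^{\alpha+u}+\frac\gamma2\int_0^T|\tilde Z|^2\dd t .
\]
The claim follows, because $\tilde Z$ is bounded and $\dd\bar\P^u=\cE(-\gamma\int_0^\cdot\tilde Z\cdot\dd W^{\alpha+u})_T\,\dd\P^{\alpha+u}$.
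\end{proof}

For a continuous $q:[0,T]\to\R^{n\times d}$, let $\cK$ be the self-adjoint operator on $L^2([0,T],\R^m)$ such that
\[
\tfrac12\langle\cK u,u\rangle=\int_0^T\Big(\cT u\cdot q^\top x^u-\frac\gamma2|q^\top x^u|^2\Big)\dd t .
\]
Explicitly,
\begin{equation}\label{eq:K}
\cK u=D^\top q^\top x^u+G^\top p,\qquad-\dot p=F^\top p+qDu+(qH+H^\top q^\top-\gamma qq^\top)x^u,\quad p_T=0 .
\end{equation}
So $\cK$ is compact, and its range consists of continuous functions. The next lemma is the only place where $\gamma<\gamma^*$ is used.

\begin{lem}\label{lem:K}
If $\gamma<\gamma^*$, there is a polynomial $q$ for which the largest eigenvalue $\lambda$ of $\cK$ exceeds $1$. Let $\cV$ be its eigenspace. There is a non-empty open interval $\cO\subset(0,T)$ such that, for $\tau\in\cO$, no non-zero element of $\cV$ vanishes on all of $[0,\tau]$, and some element of $\cV$ is not identically zero on $(\tau,T)$. For real analytic coefficients one can take $\cO=(0,T)$.
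\end{lem}

\begin{proof}
Choose a continuous $u$ with $\|\cT u\|^2>\gamma\|u\|^2$. By Assumption \ref{A2}(a) and Fubini's theorem, after adding a small constant vector to $u$ we have $G_tu_t\ne0$ for a.e.\ $t$. Almost everywhere on $\{x^u=0\}$ we have $\dot x^u=0$, and so $Gu=0$. Hence $x^u_t\ne0$ for a.e.\ $t$.

Choose $s>0$ with $(s-\gamma s^2/2)\|\cT u\|^2>\|u\|^2/2$: take $s=1/\gamma$, or $s$ large if $\gamma=0$. For $q=s\,x^u(\cT u)^\top/(|x^u|^2+\iota)$, we have $q^\top x^u\to s\cT u$ in $L^2$ as $\iota\downarrow0$. Thus $\langle\cK u,u\rangle>\|u\|^2$ for small $\iota$. This inequality persists when $q$ is replaced by a uniformly close polynomial.

For $v\in\cV\setminus\{0\}$, let $t(v):=\inf\{t:v_t\ne0\}$. Elements with distinct values of $t(v)$ are linearly independent, so $t(\cdot)$ takes finitely many values. Let $v$ maximize it, pick $t_1\in(t(v),T)$ with $v_{t_1}\neq0$, and set $\cO:=(t(v),t_1)$.

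Finally, substituting $u=\lambda^{-1}\cK u$ in \eqref{eq:K} and in the equation for $x^u$ gives a linear differential system for $(x^u,p)$. If the coefficients are analytic, the elements of $\cV$ are therefore analytic, and every $\tau\in(0,T)$ has the two properties.
\end{proof}

Here is the idea of the construction. The function $g_i$ measures how strongly effort responds to incentives. With $Q=q$ and responsiveness $1$, small deviations along $v\in\cV$ would be profitable. By making $\zeta$ oscillate rapidly, we lower the average responsiveness to $1/\lambda$, which leaves the Agent almost indifferent among small multiples of $v$. We then use the jumps of $g_i$, which occur where effort reaches its bounds, to make each of the multiples $rv,2rv,\dots,(N+1)rv$ attractive or unattractive, independently of the others. The next lemma, proved in the Appendix, provides the distribution of the oscillations.

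\begin{lem}\label{lem:mix}
Let $g$ be one of the $g_i$, let $\lambda>1$ and $\delta,\bar y>0$, and let $\phi\in C^3(\R)$ have compactly supported third derivative. For every small enough $\eps>0$, and then every small enough $r>0$, there is a compactly supported probability measure $\mu$ on $\R$ such that
\begin{align*}
\int\sup_{|e|\le r^2}g(\zeta+e+ry)\,\mu(\dd\zeta)&\le\frac1\lambda+\eps\phi''(y)+\delta\eps&&\text{for all }y\in\R,\\
\int\inf_{|e|\le r^2}g(\zeta+e+ry)\,\mu(\dd\zeta)&\ge\frac1\lambda+\eps\phi''(y)-\delta\eps&&\text{for }|y|\le\bar y .
\end{align*}
\end{lem}

\begin{prop}\label{prop:key}
Let $\gamma<\gamma^*$, let $\tau'<\tau$ belong to $\cO$, and let $N\ge1$ and $\rho>0$. To every $\cF_\tau$-measurable random vector $b$ with values in $[-2,2]^{N+1}$ one can associate a control $(0,0,Z,Q)\in\cZ$, with $Z$ bounded and $|Q|\le|q|$, whose restriction to $[0,\tau]$ does not depend on $b$. The resulting stationary plan $\pi(b)$ has the following properties.
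\begin{enumerate}
\item[(a)] There is a continuous map $\theta\mapsto\pi_\theta$ from $[-2,2]^{N+1}$ to $\cI_\tau$, independent of $b$, such that $\pi(b)^\omega=Y_\tau(\omega)+\pi_{b(\omega)}$ for a.e.\ $\omega$.
\item[(b)] If $\bar\E^u[b_k|\cF_{\tau'}]\le0$ for every $k$ and every deviation $u$, then $\pi(b)$ is incentive compatible.
\item[(c)] If $\bar\E[b_k]\ge\rho$ for some $k$, then $\pi(b)$ is not incentive compatible.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the target incentives.} Let $\Pi w$ be the element of $\cV$ closest to $w$ in $L^2([0,\tau'])$. By Lemma \ref{lem:K}, this defines a bounded linear projection of $L^2([0,T],\R^m)$ onto $\cV$, and $\Pi w$ depends only on $w|_{[0,\tau']}$.

By the same lemma, after relabelling the coordinates, there are $v\in\cV$ and an interval $I\subset(\tau,T)$ on which $|v^1_t-1|\le1/(4N+4)$. For $k=1,\dots,N+1$, let $\chi_k:\R\to[0,1]$ be smooth, equal to $1$ on $[k-\frac14,k+\frac14]$ and supported in $[k-\frac12,k+\frac12]$. Fix $\nu>0$ with $\nu(N+1)^2\|v\|^2\le\rho/2$, and put $\bar y:=(N+1)\max_t|v_t|$. For $b$ in the cube, define
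\[
\phi^b_t(y):=-\nu|y|^2+\frac{\1_I(t)}{|I|}\sum_kb_k\chi_k(y^1)\quad(y\in\R^m),\qquad
\Phi^b(y):=\int_0^T\phi^b_t(y_t)\dd t\quad(y\in L^2).
\]
We have $\phi_t^b(y)=\sum_i\phi^{b,i}_t(y^i)$, where each $\phi_t^{b,i}$ vanishes at $0$ together with its derivative. Moreover,
\begin{equation}\label{eq:Phi}
\Phi^b(kv)\ge b_k-\rho/2,\qquad|\Phi^b(y)-\Phi^b(y')|\le C(\|y\|+\|y'\|)\|y-y'\| .
\end{equation}

We shall choose, in this order, small numbers $\delta\ge\eps\ge r>0$, a partition of $[0,T]$, and a large integer $L$. The constants $C,C_1,c_0$ depend only on the objects fixed so far. In particular, they do not depend on these choices, on $b$, or on the deviation.

Given $\delta$, apply Lemma \ref{lem:mix} with common $\eps$ and $r$ to the finitely many functions $\phi^{b,i}_t$ for which $b$ is a vertex of the cube. For other $b$, mix the resulting measures with the multi-affine weights that express $b$ as a convex combination of the vertices. Since $\phi^b$ is affine in $b$, we obtain measures $\mu^{b,i}_t$ which satisfy the conclusion of Lemma \ref{lem:mix} for $g_i$ and $\phi^{b,i}_t$. They are continuous in $b$ and are supported in a common compact set. They depend on $t$ only through $\1_I(t)$, and do not depend on $b$ when $t\notin I$.

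Partition $[0,T]$ into intervals, called \emph{cells}, with $\tau$ and the endpoints of $I$ among the nodes. Let $\cA$ be the operator of averaging over cells. Since $\cK$ and $\Pi$ are compact, we can take the partition so fine that
\begin{equation}\label{eq:cells}
\|\cK-\cA\cK\cA\|\le\delta\eps,\qquad\|\Pi-\Pi\cA\|\le\delta\eps,\qquad\sup_t|v_t-(\cA v)_t|\le\delta\eps .
\end{equation}
On each cell, let $t\mapsto\zeta^{b,i}_t$ be the non-decreasing function whose law under normalized Lebesgue measure is the measure $\mu^{b,i}$ of that cell. Then $\zeta^b$ is bounded uniformly in $b$, the map $b\mapsto\zeta^b$ is continuous in $L^1$, and $\zeta^b|_{[0,\tau]}$ does not depend on $b$.

\medskip\noindent\emph{Step 2: the contract.} We now find a control with $\zeta$ close to $\zeta^b$ and $Q$ close to $q$. Divide each cell into $L$ equal \emph{blocks}. Consider a block starting at $s$, and let $\bar\zeta$ be the mean of $\zeta^b$ over it. By Assumption \ref{A2}(b), the equation $D_s^\top z+G_s^\top p=\bar\zeta$ has a solution $(z,p)$ of least norm, which is bounded independently of $L$.

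By Assumption \ref{A2}(c), the Gramian of the system $\dot P=-F^\top P-H^\top Z$ is invertible on every non-trivial interval. So on any such interval, $P$ can be steered between any two points by the control of least energy, which is bounded and linear in the two points. Split the block into three phases, of which the first and the last have relative length $1/L$.
\begin{itemize}
\item In the first phase, $Q=0$ and $Z$ steers $P$ from $0$ to $p$.
\item In the second phase, $Z=z$ and $Q_t=\big(1\wedge(2-L^{1/4}|M_t|)^+\big)q_t$, where $\dd M=Q\,\dd\bar W$ and $M=0$ at the start of the phase.
\item In the third phase, $Q=0$ and $Z$ steers $P$ from its current value back to $0$.
\end{itemize}
Recall that $\dd\bar W=\dd W-(\cT\alpha-\gamma Z)\dd t$, and that $x^\alpha$ is bounded. In each phase we thus have a Lipschitz stochastic differential equation for $(x^\alpha,P,M)$, driven by $W$. We have $|M|\le2L^{-1/4}$, so $P$ and $Z$ are bounded uniformly in $b$. Also $P=0$ at the end of every block. This defines a control in $\cZ$. Since $b$ enters only after $\tau$, it may be any $\cF_\tau$-measurable vector.

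After $\tau$, the same equations hold with $W^{(\tau)}$ and $\alpha\1_{(\tau,T]}$ in place of $W$ and $\alpha$, starting from $P_\tau=0$. By strong uniqueness, $\pi(b)^\omega=Y_\tau(\omega)+\pi_{b(\omega)}$, where $\pi_\theta$ is the plan built from the blocks in $[\tau,T]$ with the deterministic parameter $\theta$. The finitely many block means $\bar\zeta$ are continuous in $\theta$. By the stability of Lipschitz equations and the uniform bound on $Z$, the map $\theta\mapsto\pi_\theta$ is continuous.

\medskip\noindent\emph{Step 3: approximation errors.} In the second phases, $|P_t-p|$ and hence $|\zeta_t-\bar\zeta|$ tend to $0$ as $L\to\infty$, uniformly in $t,\omega,b$. The coordinates of $\zeta^b$ are monotone and bounded on each cell. So the number of blocks on which $\zeta^b$ oscillates by more than $r^2/2$ is bounded independently of $L$ and $b$. For large $L$ we therefore have, almost surely, $|\zeta_t-\zeta^b_t|\le r^2$ outside a fraction $\delta\eps$ of each cell.

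Let $\Delta$ be a cell, and write $\phi^b_\Delta$ for the value of $\phi_t^b$ on it. By Lemma \ref{lem:mix}, the quantity
\[
\frac1{|\Delta|}\int_\Delta g_i(\zeta^i_t+ry)\dd t-\frac1\lambda-\eps(\phi^{b,i}_\Delta)''(y)
\]
is at most $2\delta\eps$ for all $y\in\R$, and at least $-2\delta\eps$ for $|y|\le\bar y$. Integrating once or twice from $y=0$, we obtain for $y\in\R^m$
\begin{align}
\frac1{r^2|\Delta|}\int_\Delta\Psi(\zeta_t,ry)\dd t&\le\frac{|y|^2}{2\lambda}+\eps\phi^b_\Delta(y)+\delta\eps|y|^2&&\text{for all }y,\label{eq:upper}\\
\frac1{r^2|\Delta|}\int_\Delta\Psi(\zeta_t,ry)\dd t&\ge\frac{|y|^2}{2\lambda}+\eps\phi^b_\Delta(y)-\delta\eps|y|^2&&\text{for }|y|\le\bar y,\label{eq:lower}
\end{align}
and
\begin{equation}\label{eq:response}
\Big|\frac1{r|\Delta|}\int_\Delta\big(\hat a(\zeta_t+ry)-\hat a(\zeta_t)\big)\dd t-\frac y\lambda\Big|\le C\eps\qquad\text{for }|y|\le\bar y .
\end{equation}

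Next we replace $Q$ by $q$. For a deviation $u$, set
\[
\cG^0(u):=\tfrac12\langle\cK u,u\rangle-\int_0^T\Theta(\zeta,u)\dd t .
\]
Under $\bar\P^u$, the process $\bar W$ is a Brownian motion with drift bounded by $C$. If $t$ lies in the second phase of a block which starts after $s$, then $\bar\E^u[|M_t|^2|\cF_s]\le C/L$. Hence $\bar\P^u(Q_t\ne q_t|\cF_s)\le CL^{-1/2}$. The other phases and the block containing $s$ have total length at most $3T/L$. Thus
\[
\bar\E^u\Big[\int_s^T\1_{\{Q_t\ne q_t\}}\dd t\,\Big|\,\cF_s\Big]\le CL^{-1/2}\quad\text{for all }s .
\]
Since $|x^u_t|^2\le C\int_0^t|u_s|^2\dd s$ and $u$ is adapted, Fubini's theorem gives
\[
\bar\E^u\int_0^T\1_{\{Q\ne q\}}|x^u|^2\dd t\le CL^{-1/2}\,\bar\E^u\|u\|^2 .
\]
Also $|\cG(u)-\cG^0(u)|\le C\int_0^T\1_{\{Q\ne q\}}(|u|+|x^u|)|x^u|\dd t$. By the Cauchy--Schwarz inequality, we can fix $L$ so large that, for every deviation,
\begin{equation}\label{eq:Qerror}
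\bar\E^u|\cG(u)-\cG^0(u)|\le\delta\eps\,\bar\E^u\|u\|^2 .
\end{equation}

\medskip\noindent\emph{Step 4: proof of (a) and (b).} Let $u$ be any deviation, and write
\[
w:=u/r,\qquad\bar w:=\cA w,\qquad y:=\lambda\Pi w,\qquad e:=\|\bar w-\Pi\bar w\| .
\]
By \eqref{eq:cells}, $\|\lambda\bar w-y\|\le\lambda(e+\delta\eps\|w\|)$. Apply \eqref{eq:fenchel} at the point $r\lambda\bar w_t$, which is constant on cells, and use \eqref{eq:upper} and \eqref{eq:cells}. This gives, pathwise,
\[
r^{-2}\cG^0(u)\le\tfrac12\langle(\cK-\lambda)\bar w,\bar w\rangle+\eps\Phi^b(\lambda\bar w)+C\delta\eps\|w\|^2 .
\]
The eigenvalue $\lambda$ is isolated, and $e\le C\operatorname{dist}(\bar w,\cV)$. So the first term is at most $-2c_0e^2$, for some $c_0>0$. By \eqref{eq:Phi} and Young's inequality, $\eps|\Phi^b(\lambda\bar w)-\Phi^b(y)|\le c_0e^2+C\eps^2\|w\|^2$. Since $\eps\le\delta$, we get
\begin{equation}\label{eq:I}
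r^{-2}\cG^0(u)\le\eps\Phi^b(y)-c_0e^2+C_1\delta\eps\|w\|^2 .
\end{equation}
To absorb the last term, we use $\Theta(\zeta,u)\ge|u|^2/2$ and \eqref{eq:cells}. For small $\delta$, and after increasing $C_1$, they give
\begin{equation}\label{eq:II}
r^{-2}\cG^0(u)\le C\|\bar w\|^2+\big(\delta\eps-\tfrac12\big)\|w\|^2\le C_1\big(\|y\|^2+e^2\big)-\tfrac14\|w\|^2 .
\end{equation}
Let $\vartheta:=4(C_1+2)\delta\eps$. If $\delta$ is small enough, then $\vartheta\le1$ and $\vartheta C_1\le\min(c_0,\eps\nu)$. Adding $\vartheta$ times \eqref{eq:II} to \eqref{eq:I}, and recalling the definition of $\Phi^b$, we find
\[
(1+\vartheta)r^{-2}\cG^0(u)\le\frac\eps{|I|}\sum_kb_k\int_I\chi_k(y^1_t)\dd t-2\delta\eps\|w\|^2 .
\]
Now use Lemma \ref{lem:gain}, the inequality $U(s)\le s$, and \eqref{eq:Qerror}:
\begin{equation}\label{eq:final}
J_A(Y_T,\alpha+u)\le\bar\E^u[\cG(u)]\le\frac{\eps r^2}{(1+\vartheta)|I|}\sum_k\bar\E^u\Big[b_k\int_I\chi_k(y^1_t)\dd t\Big].
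\end{equation}
The whole path $y$ is $\cF_{\tau'}$-measurable, and $\chi_k\ge0$. Under the hypothesis of (b), the right-hand side is therefore at most $0=J_A(Y_T,\alpha)$. This proves (b).

The same estimates apply to the plan $\pi_\theta$ in the model on $[\tau,T]$, if deviations are extended by zero to $[0,\tau]$. Then $y=0$, and the right-hand side of \eqref{eq:final} vanishes. So $\pi_\theta\in\cI_\tau$, which completes the proof of (a).

\medskip\noindent\emph{Step 5: proof of (c).} Now let $y:=kv$, and consider the deviation
\[
u_t=rw_t:=\hat a(\zeta_t+ry_t)-\hat a(\zeta_t).
\]
It satisfies $|w_t|\le|y_t|\le\bar y$. By the equality case of \eqref{eq:fenchel} and $\cK y=\lambda y$,
\[
r^{-2}\cG^0(u)=\tfrac12\big\langle\cK(w-y/\lambda),w-y/\lambda\big\rangle+\Big[r^{-2}\int_0^T\Psi(\zeta_t,ry_t)\dd t-\frac{\|y\|^2}{2\lambda}\Big].
\]
By \eqref{eq:cells}, replacing $y$ by $\cA y$ changes $w$, the bracket and $\Phi^b(y)$ by at most $C\delta\eps$. So \eqref{eq:lower} shows that the bracket is at least $\eps\Phi^b(y)-C\delta\eps$. Likewise, \eqref{eq:response} gives $\|\cA(w-y/\lambda)\|\le C\eps$. By \eqref{eq:cells}, the first term is then at least $-C(\eps^2+\delta\eps)$. With \eqref{eq:Phi}, we obtain
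\[
\cG^0(u)\ge\eps r^2\big(b_k-\rho/2-C\delta\big).
\]
Since $|u|\le Cr$ and $0\le\Theta(\zeta,u)\le ry\cdot u$, we have $|\cG(u)|\le Cr^2$. Hence $U(\cG(u))\ge\cG(u)-Cr^4$. Also, $\bar\P^u$ and $\bar\P$ differ by at most $Cr$ in total variation. Lemma \ref{lem:gain}, \eqref{eq:Qerror} and $r\le\eps\le\delta$ now give
\[
J_A(Y_T,\alpha+u)\ge\eps r^2\big(\bar\E[b_k]-\rho/2-C\delta\big).
\]
If $\bar\E[b_k]\ge\rho$ and $\delta$ was chosen with $C\delta<\rho/2$, this is positive. This proves (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(ii)}]
Fix $\tau\in\cO$ and $N\ge1$. Apply Proposition \ref{prop:key} with some $\tau'\in\cO$, $\tau'<\tau$, and with $\rho:=1/(2N+2)$. For $b\equiv(1,\dots,1)$, the plan $\pi(b)$ is stationary and not incentive compatible.

Suppose now that there is a recursive state of dimension $N$ at $\tau$. All the plans $\pi(b)$ prescribe the same effort on $[0,\tau]$. Let $S$ be the map that Definition \ref{def:state} associates with this effort. Note that $Y_\tau$, $\bar W|_{[0,\tau]}$ and $\bar\P|_{\cF_\tau}$ do not depend on $b$ either.

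\medskip\noindent\emph{Step 1: two continuations with the same state.} For $\theta$ in the unit sphere of $\R^{N+1}$, put
\[
f(\omega,\theta):=S\big(\omega,Y_\tau(\omega)+\pi_\theta\big)\in\R^N .
\]
This function is $\cF_\tau$-measurable in $\omega$ and continuous in $\theta$. By the Borsuk--Ulam theorem, for each $\omega$ there is a unit vector $\theta(\omega)$ with
\begin{equation}\label{eq:BU}
f(\omega,\theta(\omega))=f(\omega,-\theta(\omega)).
\end{equation}
By Filippov's measurable implicit function theorem \cite[Theorem 18.17]{AB06}, we may take $\theta$ to be $\cF_\tau$-measurable.

Let $\tau''\in(\tau',\tau)$, to be chosen below, and let $O:=\{\bar W^1_\tau>\bar W^1_{\tau''}\}$. Then $\bar\P(O|\cF_{\tau''})=1/2$. Since $\sum_j|\theta_j|\ge1$, there is an index $k$ with $\bar\E[|\theta_k|\1_O]\ge\rho$. Equation \eqref{eq:BU} is unaffected by a change of sign of $\theta(\omega)$, so we may assume that $\theta_k\le0$ everywhere.

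\medskip\noindent\emph{Step 2: exchanging them.} Define
\[
\hat b:=-2\bar\E[\theta\1_O|\cF_{\tau''}]-\rho(1,\dots,1),\qquad
b:=\theta\1_O+\hat b\1_{O^c},\qquad\tilde b:=-\theta\1_O+\hat b\1_{O^c}.
\]
These vectors take values in $[-2,2]^{N+1}$. By Proposition \ref{prop:key}(a) and \eqref{eq:BU}, the continuations of $\pi(b)$ and $\pi(\tilde b)$ belong to $\cI_\tau$ and have the same state almost surely.

By construction, $\bar\E[b_j|\cF_{\tau''}]=-\rho/2$ for every $j$. The integrand in the density of $\bar\P^u$ with respect to $\bar\P$ is bounded, uniformly in $u$ and $b$. Hence
\[
\bar\E^u[b_j|\cF_{\tau''}]\le-\rho/2+C\sqrt{\tau-\tau''},
\]
with $C$ independent of $u$, $b$ and $\tau''$. Choose $\tau''$ so that the right-hand side is negative. By Proposition \ref{prop:key}(b), the plan $\pi(b)$ is incentive compatible. On the other hand,
\[
\bar\E[\tilde b_k]=-\rho/2+2\bar\E[|\theta_k|\1_O]\ge\rho .
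\]
By Proposition \ref{prop:key}(c), the plan $\pi(\tilde b)$ is not incentive compatible. This contradicts Definition \ref{def:state}. Since $N$ and $\tau\in\cO$ were arbitrary, the proof is complete.
\end{proof}

\section{Applications}

In this section effort is scalar, $c\in C^2$, and $\kappa=\min c''>0$.

\subsection{Contracting with Learning}

Let the output be $\dd B_t=(h_t\hat X_t+\alpha_t)\dd t+\varsigma\,\dd\hat W_t$, where $\varsigma>0$ and the hidden signal $\hat X$ is independent of the noise.

\begin{cor}\label{cor:learning}
\begin{enumerate}
\item[(i)] If $\gamma\kappa\varsigma^2\ge1$, every stationary plan is incentive compatible, for every horizon and every law of $\hat X$ with integrable paths.
\item[(ii)] If $\gamma\kappa\varsigma^2<1$, let $\hat X$ be the Gaussian signal in \eqref{eq:kalman}, with $V_0>0$ and $h_t\ne0$ for a.e.\ $t$. Then the conclusions of Theorem \ref{thm:main}(ii) hold. If $\eta,\sigma,h$ are constant, there is no finite-dimensional recursive state at any date.
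\end{enumerate}
\end{cor}

\begin{proof}
Dividing output and effort by $\varsigma$ reduces the problem to $\varsigma=1$, and replaces $\kappa$ by $\kappa\varsigma^2$. Part (i) is Theorem \ref{thm:suff}, with $\cT$ equal to the identity.

For (ii), we use the filtered system \eqref{eq:kalmancoef}. Since $V>0$, it satisfies Assumption \ref{A2}. With $x=x^u$, we have $\dot x=\eta x-hV(u+hx)$, and therefore
\[
(u+hx)^2+\frac{\dd}{\dd t}\frac{x^2}V=u^2-\frac{\sigma^2x^2}{V^2}.
\]
Integrating gives $\|\cT\|\le1$. Since $\cT$ is a compact perturbation of the identity, $\|\cT\|\ge1$. Thus $\gamma^*=1/\kappa$, and Theorem \ref{thm:main} applies. For constant parameters, $V$ is analytic.
\end{proof}

\begin{rem}
Without learning, with quadratic cost and a risk-neutral Principal, the optimal piece rate in \cite{HM87} is $1/(1+\gamma\kappa\varsigma^2)$. So under Gaussian learning, the first order approach is valid for all contracts exactly when this benchmark rate is at most $1/2$. When it is larger, an arbitrarily small prior variance takes the dimension of the state from one to infinity.
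\end{rem}

\subsection{Delayed Effects of Effort}

Suppose that effort acts only through a depreciating stock, in the spirit of \cite{San12}:
\[
\dd X_t=(\alpha_t-\ell X_t)\dd t,\qquad\dd B_t=hX_t\dd t+\dd W^\alpha_t,\qquad h\ne0,\quad\ell\ge0 .
\]

\begin{cor}
Let $\varpi$ be the smallest positive root of $\varpi\cos(\varpi T)+\ell\sin(\varpi T)=0$. Then Theorem \ref{thm:main} holds with
\[
\gamma^*=\frac{h^2}{\kappa(\ell^2+\varpi^2)} .
\]
For $\ell=0$, a finite-dimensional recursive state exists if and only if $T\le\pi\sqrt{\gamma\kappa}/(2|h|)$. For $\ell>0$, it exists for every horizon if and only if $\gamma\kappa\ell^2\ge h^2$.
\end{cor}

\begin{proof}
Assumption \ref{A2} is clear. With $x=x^u$, we have $\cT u=hx$ and $\|u\|^2=\|\dot x\|^2+\ell x_T^2+\ell^2\|x\|^2$. The minimum of $(\|\dot x\|^2+\ell x_T^2)/\|x\|^2$ subject to $x_0=0$ is the first eigenvalue of $-\ddot x$ with the boundary conditions $x_0=0$ and $\dot x_T+\ell x_T=0$. This eigenvalue is $\varpi^2$. Finally, $\varpi=\pi/(2T)$ if $\ell=0$, and in all cases $\varpi\to0$ as $T\to\infty$.
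\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:mix}}]
The function $g$ is continuous and positive on a non-trivial interval $[\zeta_-,\zeta_+]$, vanishes outside it, and has maximum $1$. Let $\zeta_1\le\zeta_2$ be its smallest and largest maximizers. With $f:=\phi'''$, there is a constant $\beta$ such that
\begin{equation}\label{eq:decomp}
\phi''(y)=\beta+\int_{-\infty}^yf^+(s)\dd s+\int_y^\infty f^-(s)\dd s .
\end{equation}
We take $\mu=\mu_1+\mu_2+\mu_3$, defined as follows.
\begin{itemize}
\item $\mu_1$ is the image of $\eps f^+(s)\dd s/g(\zeta_-)$ under $s\mapsto\zeta_--rs$, plus the image of $\eps f^-(s)\dd s/g(\zeta_+)$ under $s\mapsto\zeta_+-rs$.
\item $\mu_2$ gives mass $(1/\lambda+\eps\beta)/2$ to each of the projections of $\zeta_1$ and $\zeta_2$ onto $[\zeta_-+\sqrt r,\zeta_+-\sqrt r]$.
\item $\mu_3$ spreads the remaining mass uniformly over an interval of length $2(\zeta_+-\zeta_-+2)/(\delta\eps)$.
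\end{itemize}
For small $\eps$ all three masses are non-negative, because $0<1/\lambda<1$. For $r\le1$ and every $y$, the contribution of $\mu_3$ to either integral in the statement lies in $[0,\delta\eps/2]$.

Choose $0<\ell<(\zeta_+-\zeta_-)/2$, independently of $\eps$ and $r$, such that
\[
\Big|\frac{g(\zeta)}{g(\zeta_\pm)}-1\Big|\int|f|\,\dd s\le\frac\delta4\quad\text{for }\zeta\in[\zeta_-,\zeta_+]\text{ with }|\zeta-\zeta_\pm|\le2\ell .
\]

\noindent\emph{Case 1: $|ry|\le\ell$.} Let $s\in\operatorname{supp}f$ and $|e|\le r^2$. For small $r$, the points $\zeta_\pm+r(y-s)+e$ lie within $2\ell$ of $\zeta_\pm$. Suppose that $|y-s|>r$. Then the point near $\zeta_-$ belongs to $[\zeta_-,\zeta_+]$ exactly when $s<y$, and the point near $\zeta_+$ exactly when $s>y$. The remaining values of $s$ carry mass at most $C\eps r$. By \eqref{eq:decomp}, for small $r$ the contribution of $\mu_1$ to either integral is within $\delta\eps/2$ of $\eps(\phi''(y)-\beta)$.

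The contribution of $\mu_2$ is at most $1/\lambda+\eps\beta$, and the upper bound follows. If $|y|\le\bar y$ and $r$ is small, we are in this case. The atoms of $\mu_2$, shifted by $e+ry$, then stay in $[\zeta_-,\zeta_+]$ and tend to $\zeta_1,\zeta_2$ uniformly as $r\to0$. So for small $r$, the contribution of $\mu_2$ is at least $1/\lambda+\eps\beta-\delta\eps/2$. The lower bound follows.

\medskip\noindent\emph{Case 2: $|ry|>\ell$.} There is $\iota>0$, independent of $\eps$ and $r$, such that $g\le1-\iota$ outside $(\zeta_1-\ell/2,\zeta_2+\ell/2)$. For small $r$, one of the two shifted atoms lies outside this interval for every $|e|\le r^2$. The first integral in the statement is therefore at most $(1-\iota/2)/\lambda+C\eps$. For small $\eps$ this is less than $1/\lambda-\eps\sup|\phi''|$, which gives the upper bound.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKP11} \'A. \'Abrah\'am, S. Koehne and N. Pavoni. On the first-order approach in principal--agent models with hidden borrowing and lending. \emph{J. Econom. Theory} 146 (2011), 1331--1361.

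\bibitem{AB06} C. D. Aliprantis and K. C. Border. \emph{Infinite Dimensional Analysis}, 3rd edition. Springer, 2006.

\bibitem{AW25} E. M. Azevedo and I. Wolff. Broad validity of the first-order approach in moral hazard. arXiv:2506.18873.

\bibitem{BL19} M. Battaglini and R. Lamba. Optimal dynamic contracting: the first-order approach and beyond. \emph{Theoret. Econ.} 14 (2019), 1435--1482.

\bibitem{CPT18} J. Cvitani\'c, D. Possama\"i and N. Touzi. Dynamic programming approach to principal--agent problems. \emph{Finance Stoch.} 22 (2018), 1--37.

\bibitem{DS17} P. M. DeMarzo and Y. Sannikov. Learning, termination, and payout policy in dynamic incentive contracts. \emph{Rev. Econ. Stud.} 84 (2017), 182--236.

\bibitem{DHM89} R. DeVore, R. Howard and C. Micchelli. Optimal nonlinear approximation. \emph{Manuscripta Math.} 63 (1989), 469--478.

\bibitem{FF13} M.-C. Fagart and C. Fluet. The first-order approach when the cost of effort is money. \emph{J. Math. Econom.} 49 (2013), 7--16.

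\bibitem{FP00} A. Fernandes and C. Phelan. A recursive formulation for repeated agency with history dependence. \emph{J. Econom. Theory} 91 (2000), 223--247.

\bibitem{HWYG17} Z. He, B. Wei, J. Yu and F. Gao. Optimal long-term contracting with learning. \emph{Rev. Financ. Stud.} 30 (2017), 2006--2065.

\bibitem{HM87} B. Holmstr\"om and P. Milgrom. Aggregation and linearity in the provision of intertemporal incentives. \emph{Econometrica} 55 (1987), 303--328.

\bibitem{HRT19} K. Hu, Z. Ren and N. Touzi. Continuous-time principal-agent problem in degenerate systems. arXiv preprint, October 2019.

\bibitem{Jew88} I. Jewitt. Justifying the first-order approach to principal-agent problems. \emph{Econometrica} 56 (1988), 1177--1190.

\bibitem{Koc04} N. Kocherlakota. Figuring out the impact of hidden savings on optimal unemployment insurance. \emph{Rev. Econ. Dynam.} 7 (2004), 541--554.

\bibitem{Mir99} J. A. Mirrlees. The theory of moral hazard and unobservable behaviour: Part I. \emph{Rev. Econ. Stud.} 66 (1999), 3--21.

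\bibitem{PJ14} J. Prat and B. Jovanovic. Dynamic contracts when the agent's quality is unknown. \emph{Theoret. Econ.} 9 (2014), 865--914.

\bibitem{Rog85} W. P. Rogerson. The first-order approach to principal-agent problems. \emph{Econometrica} 53 (1985), 1357--1367.

\bibitem{San08} Y. Sannikov. A continuous-time version of the principal-agent problem. \emph{Rev. Econ. Stud.} 75 (2008), 957--984.

\bibitem{San12} Y. Sannikov. Moral hazard and long-run incentives. Working paper, 2012.

\bibitem{SS93} H. Sch\"attler and J. Sung. The first-order approach to the continuous-time principal--agent problem with exponential utility. \emph{J. Econom. Theory} 61 (1993), 331--371.

\bibitem{SS87} S. E. Spear and S. Srivastava. On repeated moral hazard with discounting. \emph{Rev. Econ. Stud.} 54 (1987), 599--617.

\bibitem{SZZ26} J. Sung, J. Zhang and Z. Zhu. A general model for continuous time principal-agent problem under hidden action. arXiv:2607.17212.

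\bibitem{Wil11} N. Williams. Persistent private information. \emph{Econometrica} 79 (2011), 1233--1275.

\end{thebibliography}

\end{document}
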